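# The singular Furuta–Ohta invariant as a finite-dimensional degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echeverria defined a degree-zero Donaldson invariant $\lambda_{FO}(X,T,\alpha)$ of a torus in a homology $S^1\times S^3$. He showed that it is even, and that for $S^1\times(Y,K)$ it is twice the Casson–Lin–Herald invariant of the knot $K$. We give a short proof of this theorem by writing the invariant as the Brouwer degree of a finite-dimensional map defined near the flat connections.

## 1. Introduction

All manifolds are smooth and oriented. Let $(M,S)$ be one of the following pairs:

- $(Y,K)$, a knot in an integral homology 3-sphere;
- $(X,T)$, an embedded torus in a closed 4-manifold with the integral homology of $S^1\times S^3$, such that $H_1(T;\mathbb Z)\to H_1(X;\mathbb Z)$ is onto.

Fix $\alpha\in\mathbb Q\cap(0,\frac12)$ and put $\mathbf i=\operatorname{diag}(i,-i)$. An *$\alpha$-representation* is a homomorphism $\rho:\pi_1(M\setminus S)\to SU(2)$ that sends the meridian $\mu$ to a conjugate of $\exp(-2\pi\alpha\mathbf i)$. A reducible one splits as $L_\rho\oplus L_\rho^{-1}$. Consider the hypothesis

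$$H^1(M\setminus S;L_\rho^{\otimes2})=0\quad\text{for every reducible $\alpha$-representation }\rho.\tag{H}$$

The following is the main theorem of [E] (Theorem 2 there).

**Theorem.**

**(a)** *If $(X,T)$ satisfies* (H), *then after a small regular perturbation there are finitely many gauge classes of irreducible $\alpha$-anti-self-dual connections on the trivial bundle. Their signed count $\lambda_{FO}(X,T,\alpha)$ is independent of the metric and the perturbation.*

**(b)** *The integer $\lambda_{FO}(X,T,\alpha)$ is even.*

**(c)** *If the Alexander polynomial satisfies $\Delta_K(e^{-4\pi i\alpha})\ne0$, then $(S^1\times Y,S^1\times K)$ satisfies* (H), *and*
$$\lambda_{FO}(S^1\times Y,S^1\times K,\alpha)=2\lambda_{CLH}(Y,K,\alpha).$$

The terms are defined in §2. As in [E], the count is made with a fixed cone angle $2\pi/\nu$. Here $\nu$ is any positive integer with $2\alpha\nu\in\mathbb Z$, for instance the least one. The overall sign is fixed by a generator of $H^1(X;\mathbb Z)$, which is $[dt]$ in (c).

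### Earlier proofs

In [E], part (a) uses holonomy perturbations and a Mayer–Vietoris computation of orbifold cohomology. Part (b) uses a classification of $SO(3)$ stabilisers, followed by equivariant transversality as in [RS2]. Part (c) is deduced from a gluing formula in a Floer homology over a Novikov field, which has to be constructed first.

The shortest earlier route to (c) that I know is the mapping-torus argument of Ruberman and Saveliev [RS1], adapted to orbifolds in [E, §8.4]. It compares nondegeneracy by a spectral sequence and signs by orientation transport. It then matches holonomy perturbations in dimensions three and four and identifies the perturbed moduli spaces.

Ma [Ma] later reformulated the invariant using cylindrical ends. He related it to a torus signature and proved that it is independent of $\nu$. Those further results are neither used nor reproved here.

### What is new

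The theorem is Echeverria's, and the contribution here is the proof. We show that the count is a degree, which can be studied along the *unperturbed* flat connections, however degenerate they are. This has three consequences.

- The only transversality needed in dimension four is Sard's theorem in finite dimensions.
- Evenness follows from the fact that the centraliser of $\rho(\mu)$ is abelian.
- The product formula follows from one integration by parts, identity (2) below, which handles degeneracy and signs together.

There is no Floer homology, gluing, spectral sequence, equivariant transversality or classification of perturbed instantons.

The degree is the index-zero case of the localised Euler class of Pidstrigatch–Tyurin and Brussee [B], and we prove what we need about it. Viewing a Casson-type count as an Euler number is due to Taubes [T]. The two-to-one correspondence of flat connections and the separation of variables in §7 appear, in the nonsingular case, in [RS1]. The use of complex orientations follows Donaldson [D].

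## 2. Definitions and background

### Connections

Let $\check M$ be $M$ with an orbifold metric of cone angle $2\pi/\nu$ along $S$. Since $S$ is null-homologous, there is a closed 1-form $\eta$ on $M\setminus S$ which, near $S$, is the angular form in a trivialisation of the normal bundle. Then
$$\theta=d+\alpha\,\mathbf i\,\eta$$
is a flat diagonal connection on the trivial $SU(2)$ bundle over $M\setminus S$. Its adjoint holonomy around $\mu$ has order dividing $\nu$, so the adjoint bundle extends to a flat orbifold bundle $\mathfrak g$ on $\check M$.

Gauge transformations are the unit sections of the bundle of quaternion algebras $\mathbb H=\mathbb R\oplus\mathfrak g$. Fix $m\ge3$ and put
$$\mathcal A=\theta+L^2_m(\check M;\Lambda^1\otimes\mathfrak g),\qquad \mathcal G=\{g\in L^2_{m+1}(\check M;\mathbb H):|g|=1\},\qquad \mathcal B=\mathcal A/\mathcal G.$$
For $M=X$ this is Kronheimer and Mrowka's configuration space with instanton and monopole numbers $k=l=0$. We use two foundational facts from their theory [KM1, KM2, KM3].

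**(F1) Slices.** The space $\mathcal B$ is metrisable. Every class near $[A]$ has a representative $A+a$ with $a$ small and $d_A^*a=0$. These slices make the open set $\mathcal B^*$ of irreducible classes a separable Hilbert manifold. Flat connections have smooth representatives.

**(F2) Index and orientability.** On $\check X$, the operator $D_A=-d_A^*\oplus d_A^+$ is Fredholm of index
$$8k+4l-3(1-b_1+b^+)+\chi(T)=0.$$
The group $\mathcal G$ preserves each of the two orientations of the determinant line $\det D$ over $\mathcal A$.

### Equations and perturbations

Put $s(A)=F_A^+$ in dimension four, and $s(B)=*F_B\in\ker d_B^*$ in dimension three. With values in $L^2_{m-1}$, each defines a section of a Hilbert bundle over $\mathcal B^*$. Let $Z\subset\mathcal B^*$ be its zero set.

In both dimensions the solutions of $s=0$ are the flat connections. Indeed, $\theta$ is flat, so Stokes' theorem gives $\int_{\check X}\operatorname{tr}(F_A\wedge F_A)=0$, that is, $\|F_A^+\|_{L^2}=\|F_A^-\|_{L^2}$.

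On $\check Y$ the counterpart of $D_A$ is the self-adjoint elliptic operator
$$Q_B(\xi,b)=(-d_B^*b,\ -d_B\xi+*d_Bb)$$
on $\mathfrak g$-valued 0- and 1-forms. At a point of $Z$, the operators $D_A$ and $Q_B$ are invertible in the gauge directions. They therefore have the same kernel and cokernel as the derivative $Ds$.

A *family of perturbations* is a smooth gauge-equivariant map $(p,A)\mapsto\sigma_p(A)$, with $p$ in a Banach space, $\sigma_0=0$, and $\sigma_p(A)$ in the same space as $s(A)$. The family is *admissible* if, whenever $p_n\to0$, every sequence of solutions of $s+\sigma_{p_n}=0$ has a subsequence converging in $\mathcal B$. A member $\sigma_p$ is *regular* if its irreducible solutions are transverse zeros.

Part (a) refers to small regular members of admissible families. We construct such families directly in §5. To compare with counts defined by holonomy perturbations, we use the compactness property on which those definitions rest.

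**(F3)** Holonomy perturbations form an admissible family. This is Uhlenbeck compactness at small energy; see [KM3, §3] and [K, §3].

Thus the invariant in (a) is the one defined in [E].

### Signs

The determinant line of an invertible operator has a canonical generator. An orientation of the determinant line of a family therefore gives a sign to each invertible member. Regular solutions are counted with the signs of their linearisations.

At a diagonal connection on $\check X$, the operator $D_A$ is the sum of a fixed operator on $\mathbb R\mathbf i$ and a complex linear operator on the off-diagonal part of $\mathfrak g$. Give the second summand its complex orientation. The first has kernel $H^1(X;\mathbb R)$, which we orient by the chosen generator. Its cokernel consists of the constants, which we orient by $-1$; equivalently, we orient the cokernel of $d^*\oplus d^+$ by $+1$. This rule is continuous on the affine space of diagonal connections, so it determines an orientation of $\det D$.

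For the knot, take a small regular holonomy perturbation $\operatorname{grad}h$ supported away from $K$. The solutions of $*F_B+\operatorname{grad}h=0$ are the perturbed flat connections with meridian angle $\alpha$ counted by Herald [H]. With the sign convention of [E, §4], the Casson–Lin–Herald invariant is
$$\lambda_{CLH}(Y,K,\alpha)=\sum_{[B]\text{ irreducible}}(-1)^{\operatorname{gr}(B)}.\tag{1}$$
Here $\operatorname{gr}(B)$ is the index on the cylinder from $B$ to $\theta$, with exponential decay. In other words, it is the spectral flow from $Q_B+\operatorname{Hess}_Bh$ to $Q_\theta-\varepsilon$, for small $\varepsilon>0$. Its parity is gauge invariant.

The sign of a self-adjoint operator changes whenever a simple eigenvalue crosses zero. So the signs in (1) come from the orientation of $\det Q$ for which $Q_\theta-\varepsilon$ has sign $+1$.

Herald's theorem evaluates this count as $4\lambda_C(Y)+\frac12\sigma_K(e^{-4\pi i\alpha})$. That evaluation, which [E] also takes from [H], is not part of the Theorem and is not used below.

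## 3. The degree of a Fredholm section

In this section $s$ is any smooth section of a Hilbert bundle over a separable metrisable Hilbert manifold $\mathcal M$. Assume that its zero set $Z$ is compact, that $Ds$ is Fredholm of index zero along $Z$, and that $\det Ds$ is oriented over $Z$.

By compactness, there are smooth sections $\phi_1,\dots,\phi_n$ near $Z$ whose values span $\operatorname{coker}Ds$ at every point of $Z$. Put $\phi_v=\sum v_i\phi_i$. By the implicit function theorem,
$$W=\{(x,v)\in\mathcal M\times\mathbb R^n:s(x)=\phi_v(x)\}$$
is an $n$-manifold near $Z\times\{0\}$. The exact sequence
$$0\to\ker Ds\to TW\to\mathbb R^n\to\operatorname{coker}Ds\to0$$
orients $W$ along $Z$, and hence near $Z$. Shrink $W$ to such a neighbourhood.

The projection $q:W\to\mathbb R^n$ has compact fibre $q^{-1}(0)=Z$. Define $e(s)$ to be the Brouwer degree of $q$ at $0$, computed on a compact neighbourhood of $Z$. It is the signed number of solutions of $s=\phi_v$ near $Z$, for small generic $v$.

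Adding further sections $\phi_i$ does not change $e(s)$, because a small regular value $v$ becomes a regular value $(v,0)$ with the same solutions and signs. Comparing two choices with their union shows that $e(s)$ is well defined. If $s$ is transverse, we may take $n=0$, so $e(s)$ is the usual signed count.

We shall twice use the elementary fact that a local embedding which is injective on a compact set is an embedding near that set.

**Lemma 1.**

(i) *Let $s_p$ be a smooth family of sections, with $p$ in a Banach space and $s_0=s$. Then $Z$ has an open neighbourhood $U$ such that, for all small $p$, the number $e(s_p|_U)$ is defined and equals $e(s)$.*

(ii) *Let $\iota$ be an involution of the bundle that preserves $s$ and the orientation and has no fixed point in $Z$. Then $e(s)=2e(\bar s)$, where $\bar s$ is the induced section near $Z/\iota$ in $\mathcal M/\iota$.*

(iii) *Let $s'$ be another such section, over $\mathcal M'$, with zero set $Z'$. Let $j:\mathcal M'\to\mathcal M$ be an immersion, covered by a bundle map carrying $s'$ to $s$. Suppose that $j$ maps $Z'$ bijectively onto $Z$ and identifies the kernels and cokernels of $Ds'$ and $Ds$, respecting orientations. Then $e(s')=e(s)$.*

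*Proof.* (i) Near $Z\times\{(0,0)\}$, the equation $s_p(x)=\phi_v(x)$ defines a manifold $\mathbf W$. The map $p$ is a submersion on it, with fibre $W$ over $0$. Let $N$ be a small compact neighbourhood of $Z$ in $W$, and let $r$ be a tubular-neighbourhood retraction to $W$ in $\mathcal M\times\mathbb R^n$.

By the inverse function theorem, $(r,p)$ identifies a neighbourhood of $Z$ in $\mathbf W$ with $N\times\{|p|<\delta\}$. The coordinate $v$ becomes a continuous family of maps $q_p:N\to\mathbb R^n$ with $q_0=q$.

If $U$ and $p$ are small, the zeros of $s_p$ in $U$ lie in this product. Conversely, since $N$ is compact, for small $p$ all zeros of $q_p$ lie over $U$ and in the interior of $N$. Hence $e(s_p|_U)=\deg q_p=\deg q_0$.

(ii) The involution is free near $Z$. Choose the $\phi_i$ on the quotient and pull them back. Then $q$ factors through an orientation-preserving double cover $W\to W/\iota$.

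(iii) After shrinking $\mathcal M'$, the map $j$ is an embedding. Choose the $\phi_i$ for $s'$, push them forward, and extend them to a neighbourhood of $Z$ by a partition of unity. They span the cokernels of $Ds$.

Now $j\times\mathrm{id}:W'\to W$ is an injective immersion between $n$-manifolds, so it is an open embedding. It commutes with the projections to $\mathbb R^n$, its image contains $Z$, and it preserves orientation near $Z$. The degrees therefore agree. ∎

## 4. Flat connections

We first record a removable-singularity fact.

**(R)** *Let $V$ be a flat orbifold bundle on $\check M$, and let $u$ be a smooth section over $M\setminus S$. If $\nabla u$ extends smoothly to $\check M$, then so does $u$.*

To see this, trivialise $V$ by parallel sections on a uniformising ball. The extension of $du$ is closed, so it equals $dw$ for a smooth $w$. Then $u-w$ is constant, because the complement of a codimension-two subspace is connected.

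**Lemma 2.** *The holonomy of a flat connection in $\mathcal A$ is an $\alpha$-representation. Its conjugacy class determines the gauge class, and its centraliser is the stabiliser. The flat classes form a compact subset of $\mathcal B$.*

*Proof.* Take smooth representatives. If $\theta+a$ is flat, its holonomy around small meridians lies in a fixed conjugacy class. Since $a$ is bounded, shrinking the meridian shows that this class is the same as for $\theta$.

For flat connections $A=\theta+a$ and $A'=\theta+a'$, the formula
$$\nabla u=d_\theta u+a'u-ua$$
defines a flat metric connection on $\mathbb H$. Its parallel unit sections are the gauge transformations from $A$ to $A'$. By (R), those defined over $M\setminus S$ extend to $\check M$. This proves the claims about gauge classes and stabilisers.

Compactness is the flat case of the patching argument in [DK, §4.4]. Let $A_n$ be flat. Cover $\check M$ by finitely many open sets $U_i$, each with closure inside a chart that is a ball modulo a finite rotation group. On the $i$th chart let $g_{n,i}$ be the parallel section for the pair $(A_n,\theta)$ that equals $1$ at the centre. By uniqueness it is invariant under the rotation group, and $g_{n,i}(A_n)=\theta$.

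The unit sections $g_{n,j}g_{n,i}^{-1}$ are $\theta$-parallel. After passing to a subsequence, they converge smoothly on the closures of the sets $U_i\cap U_j$. Fix $n_0$ so large that for $n\ge n_0$ the sections $g_{n_0,j}^{-1}g_{n,j}$ differ by less than $\frac12$ on overlaps. With a partition of unity $\psi_j$ subordinate to the $U_j$, put
$$u_n=\sum_j\psi_j\,g_{n_0,j}^{-1}g_{n,j},\qquad g_n=u_n/|u_n|.$$
Here $|u_n|\ge\frac12$, so $g_n\in\mathcal G$. On $U_i$ the sections $u_ng_{n,i}^{-1}$ converge smoothly, and hence so do the $g_ng_{n,i}^{-1}$. Therefore $g_n(A_n)=(g_ng_{n,i}^{-1})(\theta)$ converges smoothly. ∎

**Lemma 3.** *Assume* (H). *Let $A$ be flat and reducible, and let $\sigma_p$ be a family of perturbations. For small $p$, every solution of $s+\sigma_p=0$ in a fixed neighbourhood of $[A]$ is reducible.*

*Proof.* The holonomy $\rho(\mu)$ is not central, so the stabiliser of $A$ is a circle. It splits $\mathfrak g$ as $\mathbb R\oplus\mathfrak n$, where $\mathfrak n$ restricts to $L_\rho^{\otimes2}$ on $M\setminus S$. Write $a=a_0+a_1$ accordingly. Let $G(p,a_0,a_1)$ be the $\mathfrak n$-component of
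$$\bigl(d_A^*a,\ (s+\sigma_p)(A+a)\bigr).$$
The circle fixes $A+a_0$ and has no nonzero fixed vector in $\mathfrak n$. By equivariance, $G(p,a_0,0)=0$.

The derivative of $G$ in $a_1$ at the origin is $d_A^*\oplus d_A^+$ in dimension four, and $d_A^*\oplus *d_A$ in dimension three. An element of its kernel is coclosed and closed; in dimension four we use $\|d_A^+a_1\|_{L^2}=\|d_A^-a_1\|_{L^2}$. By (H) it is exact on $M\setminus S$, and by (R) it is exact on $\check M$. Being coclosed, it is zero.

The elliptic estimate now shows that this derivative is bounded below. By the mean value inequality, $\|G(p,a_0,a_1)\|\ge c\|a_1\|$ near the origin, for some $c>0$. So a nearby solution in the slice has $a_1=0$ and is reducible. ∎

## 5. Proof of (a)

**Proposition 4.** *Assume* (H), *in either dimension. Then $Z$ is compact, so $e(s)$ is defined. For every sufficiently small regular member of an admissible family, the irreducible solutions form a finite set with signed count $e(s)$.*

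*Proof.* By Lemma 3 with $p=0$, the set $Z$ is closed in the set of flat classes. The latter is compact by Lemma 2.

Take $U$ from Lemma 1(i). For small $p$, all irreducible solutions lie in $U$. Otherwise admissibility gives irreducible solutions outside $U$, with $p_n\to0$, that converge to a flat class. This class is not in $Z$, so it is reducible, contradicting Lemma 3. Lemma 1(i) now gives the result. ∎

Small regular perturbations exist. Fredholm maps are locally proper, so $Z$ is covered by the interiors of finitely many small closed coordinate balls on which $s$ is proper. Choose the $\phi_i$ of §3 bounded and supported in these balls, and put $\sigma_v=-\phi_v$.

This family is admissible. Solutions outside the balls are flat, so Lemma 2 applies to them. Solutions inside the balls have $s\to0$ as $v\to0$, so properness applies. For small $v$ the irreducible solutions lie near $Z$, so they form the set $q^{-1}(v)$. By Sard's theorem, almost every small $v$ is regular.

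By Proposition 4, the count is
$$\lambda_{FO}(X,T,\alpha)=e(s),$$
whichever perturbation is used.

Finally, join two orbifold metrics by a path, and identify the bundles $\Lambda^+$ along it by orthogonal projection. The sections $F_A^+$ form a smooth family. Their zero set $Z$ is constant, because flatness does not involve the metric. By Lemma 1(i), $e(s)$ is locally constant along the path, and hence constant. ∎

## 6. Proof of (b)

Let $f:\check X\to\mathbb R/\mathbb Z$ be a smooth map representing a generator of $H^1(X;\mathbb Z)$. The gauge transformation $u=\exp(\pi f\mathbf i)$ is defined only up to sign, but its actions on connections and on $\mathfrak g$ are well defined. It normalises $\mathcal G$, and $u^2\in\mathcal G$.

So $u$ induces an involution $\iota$ of $\mathcal B^*$ and of the bundle over it, preserving $s$. On flat connections, $\iota$ multiplies the holonomy by the nontrivial character
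$$\chi:\pi_1(X\setminus T)\to H_1(X;\mathbb Z)\to\{\pm1\}.$$

*The involution preserves orientation.* Since $\mathcal A$ is connected, it suffices to check this at diagonal connections. The map $u$ preserves the set of diagonal connections. It acts trivially on $\mathbb R\mathbf i$ and complex linearly on the off-diagonal part of $\mathfrak g$. It therefore preserves the orientation defined in §2.

*The involution is free on $Z$.* Since $H_1(T)\to H_1(X)$ is onto, the boundary of a tubular neighbourhood of $T$ contains a loop $\gamma$ with $\chi(\gamma)=-1$. This loop commutes with $\mu$, and $\chi(\mu)=1$.

Suppose that $g\rho g^{-1}=\chi\rho$. Then $g$ and $\rho(\gamma)$ both lie in the centraliser of $\rho(\mu)$, which is a circle. Hence they commute, and
$$\rho(\gamma)=g\rho(\gamma)g^{-1}=-\rho(\gamma),$$
which is impossible.

Lemma 1(ii) gives $\lambda_{FO}(X,T,\alpha)=2e(\bar s)$. ∎

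## 7. Proof of (c)

Let $(X,T)=S^1\times(Y,K)$, with the product metric and orientation, and pull $\theta$ back from $Y$. Write $s_X,Z_X$ and $s_Y,Z_Y$ for the two sections and their zero sets. Let $\gamma$ be the class of the $S^1$ factor, and let $j$ denote pullback from $\check Y$ to $\check X$.

**Step 1: (H) holds for both pairs.** The meridian acts on $L_\rho^{\otimes2}$ by $\omega=e^{\pm4\pi i\alpha}\neq1$, and $\Delta_K(\omega)\ne0$. Represent a class in $H^1$ by a crossed homomorphism $c:\pi_1\to\mathbb C$. After subtracting a coboundary, $c(\mu)=0$.

On the commutator subgroup of the knot group, $c$ induces a module homomorphism from the Alexander module to $\mathbb C$, where the variable acts as $\omega$. It vanishes, since $\Delta_K$ annihilates the Alexander module. So $c$ vanishes on the knot group. In the product case we also have
$$c(\gamma)=c(\gamma\mu)=c(\mu\gamma)=\omega c(\gamma),$$
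so $c(\gamma)=0$. This proves (H).

By Proposition 4, (F3) and (1), we have $\lambda_{CLH}(Y,K,\alpha)=e(s_Y)$. It remains to show that $e(s_Y)=e(\bar s_X)$, for which we check the hypotheses of Lemma 1(iii).

**Step 2: $j$ induces a bijection $Z_Y\to Z_X/\iota$.** Let $A$ be a smooth irreducible flat connection on $\check X$. Since $\gamma$ is central, its holonomy is $\pm1$. After applying $\iota$ if necessary, it is $1$.

Then $A$ has the same holonomy as $jB$, where $B=A|_{\{0\}\times\check Y}$. By Lemma 2, $B$ is irreducible and $[A]=[jB]$. This proves surjectivity. Injectivity holds because $[B]$ is determined by the holonomy on the knot group, on which $\chi$ is trivial.

**Step 3: $j$ identifies kernels and cokernels.** Pullback preserves irreducibility and embeds the slice at $B$ linearly in the slice at $jB$. It therefore defines an immersion $\mathcal B^*(Y)\to\mathcal B^*(X)$.

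Write 1-forms on $\check X$ as $\xi\,dt+b$. Identify a $t$-dependent 1-form $c$ on $\check Y$ with the self-dual form $(dt\wedge c)^+$. Then
$$s_X(jB)=s_Y(B),\qquad D_{jB}=\partial_t+Q_B.$$
Since $Q_B$ is symmetric and independent of $t$,
$$2\int_{S^1}\langle\partial_tw,Q_Bw\rangle\,dt=\int_{S^1}\partial_t\langle w,Q_Bw\rangle\,dt=0.$$
Hence
$$\|D_{jB}w\|_{L^2}^2=\|\partial_tw\|_{L^2}^2+\|Q_Bw\|_{L^2}^2.\tag{2}$$

Split sections into those independent of $t$ and those with mean zero in $t$. This splits $D_{jB}$ as $Q_B\oplus D'_B$. By (2), $D'_B$ is injective. It has index zero, because $D_{jB}$ and $Q_B$ do, so it is invertible.

Thus $j$ identifies the kernel and cokernel of $Q_B$ with those of $D_{jB}$ for *every* $B\in\mathcal A(Y)$, flat or not. At points of $Z_Y$, these are the kernels and cokernels of $Ds_Y$ and $Ds_X$.

**Step 4: $j$ respects orientations.** Step 3 gives a continuous isomorphism $\det Q\cong j^*\det D$ over the connected space $\mathcal A(Y)$. It suffices to compare the orientations at $\theta$.

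On the off-diagonal part, $Q_\theta-\varepsilon$ is complex linear, so both rules give the complex orientation. On $\mathbb R\mathbf i$, the kernel and cokernel of $Q_\theta$ are the constants. The constant $1$ in the kernel corresponds to $dt$, and $Q_\theta-\varepsilon$ sends it to a positive multiple of $-1$. These are the generators chosen in §2, so the orientations agree.

Apply Lemma 1(iii) to $j$ followed by the quotient by $\iota$, on a neighbourhood of $Z_Y$. With §6 and Step 1, this gives
$$\lambda_{FO}(S^1\times Y,S^1\times K,\alpha)=2e(\bar s_X)=2e(s_Y)=2\lambda_{CLH}(Y,K,\alpha).\qquad∎$$
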